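\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}

\newcommand{\C}{{\bf C}}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\N}{{\bf N}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\Sm}{{\mathcal S}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\hPsi}{\widehat{\Psi}}
\newcommand{\hPhi}{\widehat{\Phi}}

\title{Density of wild monodromy in non-linear differential Galois theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a non-linear version of the Ramis density theorem: the Galois pseudogroup of an irregular singularity is the Zariski closure of its exponential torus, formal monodromy and Stokes maps. The result holds in any dimension for all systems with spectrum in the Poincar\'e domain, and for short-range systems of rank one with any rationally independent spectrum. In the rationally independent case we also solve the inverse problem.
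\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Galois pseudogroup and wild monodromy}

A non-linear irregular singularity is a germ of a system
\begin{equation}\label{system}
x^{p+1}\frac{dy}{dx}=f(x,y),\qquad f\in\C\{x,y_1,\dots,y_n\}^n,\quad f(0,0)=0,\quad p\ge 1.
\end{equation}
We identify it with the vector field $X=x^{p+1}\partial_x+\sum_j f_j\partial_{y_j}$. A {\it differential invariant} is a first integral of (\ref{system}) together with its higher variational equations, which is meromorphic in $(x,y)$ at the origin and rational in the variations. Differential invariants form a field $Inv(X)$. It records the meromorphic transverse structures of the system, such as first integrals, invariant foliations, and symplectic, affine or projective structures. The {\it Galois pseudogroup} of Malgrange consists of the local isomorphisms between fibers $x=const$ which preserve $Inv(X)$ (see [Mal], [Cas2]; we take this description as the definition).

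For a linear system the theorem of Ramis says that the local differential Galois group is the Zariski closure of the group generated by the exponential torus, the formal monodromy and the Stokes matrices (see [PutSin], Chapter 8). These three objects have non-linear counterparts, which go back to [MarRam] and [Ec]. They generate the {\it wild monodromy pseudogroup} (see e.g. [Kl], [PauRam] for Painlev\'e equations). The density problem asks whether its Zariski closure is the Galois pseudogroup.

For $n=1$ the answer follows from the classification of transverse structures of saddle-nodes (see [BerTou], [Cas1]). That argument depends on the short list of Lie pseudogroups on the line. In higher dimension one obtains lower bounds for the Galois pseudogroup by applying the linear theory to variational equations along a solution (see [MoRamSi], [Cas2]). But in general (\ref{system}) has no holomorphic solution at $x=0$. We are not aware of a general local density theorem for $n\ge2$.

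Let $\lambda=(\lambda_1,\dots,\lambda_n)$ be the eigenvalues of $\Lambda=\partial_yf(0,0)$. We consider two classes of systems:

\medskip
{\bf (P)} ({\it Poincar\'e case}) The convex hull of $\lambda_1,\dots,\lambda_n$ does not contain $0$.

{\bf (S)} ({\it short-range case}) We have $p=1$ and $f=\Lambda y+x^2F(x,y)$ with holomorphic $F$, and $\lambda_1,\dots,\lambda_n$ are linearly independent over $\Q$.
\medskip

In the case (P) the rank $p$, the resonances and the Jordan blocks are arbitrary, so several levels of summability can occur. In the case (S) no Diophantine condition is imposed, and the Stokes directions can be dense in the circle.

Our main result is Theorem \ref{density}. It says that {\it in both cases the wild monodromy is Zariski dense in the Galois pseudogroup}. In particular the Galois pseudogroup is algebraic in suitable coordinates, although $f$ is an arbitrary convergent series. For $\Q$-independent eigenvalues we show that it is determined by a Lie algebra of polynomial vector fields containing the diagonal ones, and that every such Lie algebra occurs.

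Some hypothesis is needed, since density fails for certain systems outside of (P) and (S). We do not determine for which of the remaining systems it holds.

\subsection{Contents of the paper}

In Section \ref{formal} we recall multisummation, choose a formal normalization and compute all formal differential invariants.

In Section \ref{stokes} we prove that the sums of the normalization converge on half-planes, and we define the Stokes maps. Sectorial normalization is a classical subject; see [MarRam], [Sto], [Cos], [BrSto] for results under various non-resonance and positivity assumptions. We prove the version which we need. The replacement of a dense set of Stokes rays by a finite cyclic cover by half-planes is a device from [KoSo].

Section \ref{main} contains the proof of the density theorem. In Section \ref{lie} we pass to Lie algebras and solve the inverse problem. In the last Section \ref{final} we discuss examples and the role of the hypotheses.

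\section{Formal normalization and formal invariants}\label{formal}

\subsection{Jets and resonant transformations}

From now on we assume (P) or (S). In both cases the following holds:

\medskip
{\bf (F)} for each $\mu\in\C$ the set $\{k\in\N^n\,|\,k\cdot\lambda=\mu\}$ is finite.
\medskip

Here $\N=\{0,1,\dots\}$. In particular $k\cdot\lambda\ne0$ for $k\ne0$. We choose coordinates in which the semisimple part of $\Lambda$ is $diag(\lambda)$.

Let $y$ depend on auxiliary parameters $\epsilon=(\epsilon_1,\dots,\epsilon_n)$. We treat the derivatives $y_{j,a}=\partial_\epsilon^ay_j$, $a\in\N^n-\{0\}$, as independent variables, and denote their collection by $y_\bullet$. Any given function involves finitely many of them. Fiberwise maps and vector fields act on such functions by the chain rule. Then
$$Inv(X)=\{J\in Frac\big(\C\{x,y\}[y_\bullet]\big)\,|\,XJ=0\}.$$
Replacing $\C\{x,y\}$ by $\C[[x,y]]$ we obtain the field $\widehat{Inv}(X)$ of {\it formal invariants}.

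Let $c=(c_1,\dots,c_n)$ be coordinates on another copy of $\C^n$, and let $\RR=\C(c,c_\bullet)$. For a set $W$ of germs of biholomorphisms of $\C^n$ we denote by $\RR^W$ the field of its invariants. The {\it Zariski closure} of $W$ is the pseudogroup of all germs which preserve $\RR^W$.

We assign the {\it weight} $\lambda_j$ to the $j$-th coordinate and to all its derivatives $\partial_\epsilon^a$. A map or a vector field is {\it resonant} if its $j$-th component has weight $\lambda_j$ for all $j$. By (F) the space $\C[c]_\mu$ of series of weight $\mu$ is finite-dimensional and consists of polynomials. Hence invertible resonant maps form a linear algebraic group $H$, which acts faithfully on $V=\sum_j\C[c]_{\lambda_j}$. We denote by $\h$ the space of resonant vector fields.

\subsection{Reminder on formal solutions and multisummation}\label{reminder}

Let ${\mathcal P}=\cup_m\C((x^{1/m}))$ and ${\mathcal Q}=\cup_mx^{-1/m}\C[x^{-1/m}]$. Consider the universal Picard--Vessiot ring
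$$\UU={\mathcal P}[x^a,\log x,e^q],\qquad a\in\C,\ q\in{\mathcal Q}$$
(see [PutSin], Section 3.2). It is a domain, and it is a free ${\mathcal P}$-module with the basis $x^a(\log x)^je^q$, where $a$ runs through representatives of $\C/\Q$. The constants of $Frac(\UU)$ are $\C$. Every Picard--Vessiot ring over $\C((x))$ embeds into $\UU$. Each $\chi\in Hom({\mathcal Q},\C^\ast)$ gives a differential automorphism $e^q\mapsto\chi(q)e^q$, and the substitution $x\mapsto xe^{2\pi i}$ gives one more, denoted by $\sigma$. The common fixed field of these automorphisms in $Frac(\UU)$ is $\C((x))$.

For $\theta\in\R$ let $\Sm_\theta\subset{\mathcal P}$ consist of the series which are multisummable in the direction $\arg x=\theta$, with all levels at most $p$. We use two standard facts (see [Bal] and [Br] respectively).

1) The set $\Sm_\theta$ is a differential field, stable under substitution into convergent power series. The sum $u_\theta$ of $u\in\Sm_\theta$ is holomorphic in a sector bisected by $\theta$ of opening greater than $\pi/p$, where it has the asymptotic expansion $u$. Summation is an injective differential homomorphism. It commutes with the above substitutions, and it is the usual one on convergent series.

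2) Suppose that $u\in\C[[x^{1/m}]]^N$ solves $x^{p+1}u'=G(x^{1/m},u)$, where $G$ is holomorphic near $(0,u(0))$. Then the components of $u$ belong to $\Sm_\theta$ for all $\theta$ outside of a discrete set.

Summation extends to $\UU_\theta=\Sm_\theta[x^a,\log x,e^q]$, the sums being functions on the universal cover of $\C^\ast$. It satisfies $u_{\theta+2\pi}(xe^{2\pi i})=(\sigma u)_\theta(x)$. We call an element of $\UU$ {\it summable} if it belongs to $\UU_\theta$ for all but countably many $\theta$.

\subsection{Exponential torus and formal monodromy}\label{torus}

\begin{defn} A normalization of $X$ consists of the following:

a) a formal change of variables $z=\hPsi(x,y)$, with $\hPsi(0,0)=0$ and $\partial_y\hPsi(0,0)=id$, which transforms $X$ into $X_0=x^{p+1}\partial_x+A$, where $A\in\h[[x]]$;

b) an element $g\in H(\UU)$ such that $z=g(c)$ solves $x^{p+1}z'=A(x,z)$.

We require that the coefficients of $A$ and $g^{\pm1}$, as well as the coefficients $\phi_k(x)$ of the inverse map $y=\hPhi(x,z)=\sum_k\phi_k(x)z^k$, are summable.
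\end{defn}

Notice that $y=\phi_0(x)$ is a formal solution of (\ref{system}). By inversion of power series, the coefficients of $\hPsi$ as a series in $y-\phi_0(x)$ belong to every field $\Sm_\theta$ which contains the components of all $\phi_k$.

\begin{prp} A normalization exists.
\end{prp}

{\it Proof.} The Poincar\'e--Dulac procedure for the eigenvalues $(0,\lambda)$ does not change $x$ and gives a). The resonant part of $\hPhi$ belongs to $H(\C[[x]])$. Composing with its inverse we may assume that it is equal to $z$. We have
\begin{equation}\label{conj}
x^{p+1}\partial_x\hPhi+(\partial_z\hPhi)A=f(x,\hPhi).
\end{equation}
Since $A$ preserves weights, (\ref{conj}) shows that $A$ is the resonant part of $f(x,\hPhi)$. Substitute this back into (\ref{conj}) and recall that $A(x,0)=0$. For every large $N$ we get a closed system for $(\phi_k)_{|k|\le N}$ of the type described in 2) of Section \ref{reminder}. Hence all $\phi_k$ and the coefficients of $A$ are summable.

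The equation in b) makes $\C((x))\otimes{\mathcal O}(H)$ a differential ring. Its quotient by a maximal differential ideal is a Picard--Vessiot ring of the induced linear system on $V$. Embedding it into $\UU$ we get $g$.

By the Hukuhara--Turrittin theorem this linear system has a fundamental matrix $Ux^Le^Q$. Here the constant matrix $L$ commutes with the diagonal matrix $Q$, the entries of $Q$ belong to ${\mathcal Q}$ and have poles of order at most $p$, and $U$ can be taken with entries in $\C[[x^{1/m}]]$. Adjoining the differential equation for $U$ to the system for $(\phi_k)_{|k|\le N}$ and applying 2) again, we see that $U$ is summable. Hence so are $g^{\pm1}$. $\blacksquare$

Let us fix a normalization. The elements $g^{-1}\circ\chi(g)$ and $g^{-1}\circ\sigma(g)$ have constant coefficients. The former make up the {\it exponential torus} $T\subset H$. The latter is the {\it formal monodromy} $M\in H$.

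Suppose that the $\lambda_j$ are $\Q$-independent. Then $H$ is the diagonal torus, and $g=diag(u_jx^{\alpha_j}e^{q_j})$ with summable $u_j\in1+x\C[[x]]$. In this case we always absorb the factors $u_j$ into $\hPsi$. Thus
\begin{equation}\label{reduced}
g=diag(x^{\alpha_j}e^{q_j}),\qquad q_j=\lambda_j\tau+o(\tau),\qquad \tau:=-\frac{1}{px^p},
\end{equation}
and $T=H$. In the case (S) the above proof gives $A=\Lambda z+O(x^2)$. After absorbing $u_j$ we get $A=\Lambda z$, $g=e^{\Lambda\tau}$ and $\hPhi(0,z)=z$.

\subsection{Formal invariants are rational}

\begin{prp}\label{formal invariants} The map $R\mapsto\widehat R:=R\circ g^{-1}\circ\hPsi$ is an isomorphism $\RR^{T,M}\to\widehat{Inv}(X)$.
\end{prp}

{\it Proof.} After the substitution $z=g(c)$ the derivation $X_0$ acts on the field $Frac(\UU)(c,c_\bullet)$ through the coefficients only. Hence its kernel in $Frac(\UU)(z,z_\bullet)$ consists of the functions $R\circ g^{-1}$, $R\in\RR$. Such a function has coefficients in $\C((x))$ iff it is fixed by $\sigma$ and all $\chi$, i.e. iff $R\in\RR^{T,M}$. It remains to show that every formal invariant of $X_0$ is rational in $z$.

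Write a non-zero invariant as $P/Q$, with $P,Q$ coprime in the factorial ring $\C[[x,z]][z_\bullet]$, where we keep derivatives up to a fixed order. Then $X_0P=hP$ and $X_0Q=hQ$ for some $h$ in this ring. The derivation $X_0$ preserves the grading $\deg z_{j,a}=|a|$, $\deg x=\deg z_j=0$. Therefore $h\in\C[[x,z]]$.

The derivation $X_0$ also preserves weights. By (F) the part of weight $\mu$ is a free $\C[[x]]$-module of finite rank. Modulo $x$, the operator $X_0-\mu$ is nilpotent on it, because its linear part is the nilpotent part of $\Lambda$ and the remaining terms raise the polynomial degree. Since $x^{p+1}\partial_x$ raises the order in $x$, we conclude:

\medskip
$(\ast)$ if $h_0\in\C[[x]]$ and $h_0(0)\ne\mu$, then $X_0-h_0$ is bijective in weight $\mu$.
\medskip

All monomials of $h-h(x,0)$ have non-zero weight. By $(\ast)$ there is $w\in\C[[x,z]]$ with $w(x,0)=0$ and $X_0w=h-h(x,0)$. Multiplying $P,Q$ by $e^{-w}$ we may assume that $h\in\C[[x]]$. By $(\ast)$ again, $P$ and $Q$ are homogeneous of weight $h(0)$. Hence they are polynomials in $z,z_\bullet$. $\blacksquare$

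\section{Stokes maps}\label{stokes}

\subsection{Regular directions}

In the coordinate $\tau=-1/(px^p)$ we have $x^{p+1}\partial_x=\partial_\tau$. The direction $\arg x=\theta$ becomes $\arg\tau=\vartheta:=\pi-p\theta$. For $b>0$ we set
$$\Pi_\theta(b)=\{x\,:\,|\arg x-\theta|<\pi/2p,\ Re(e^{-i\vartheta}\tau)>b\}.$$
This is a half-plane in the coordinate $\tau$.

\begin{defn} A direction $\theta$ is regular if all coefficients of $\hPhi,A,g^{\pm1}$ belong to $\UU_{\theta+2\pi l}$ for all $l\in\Z$. In the case (P) we require in addition that there exists $\psi$ such that $|\psi-\vartheta|<\pi/2$ and $Re(e^{i\psi}\lambda_j)<0$ for all $j$.
\end{defn}

The first condition excludes a countable set of directions. In the case (P) the inequalities $Re(e^{i\psi}\lambda_j)<0$ hold on a non-empty open arc. Hence the second condition excludes a closed arc of values of $\vartheta$ modulo $2\pi$, of length smaller than $\pi$.

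For regular $\theta$ we denote by $y_\theta(x)$ the sum of $\phi_0$. It is a solution of (\ref{system}).

\begin{prp}\label{convergence} Let $\theta$ be regular. There exist $b>0$, a ball $B\subset\C^n$ centered at $0$ and a bounded holomorphic map $\Psi_\theta:\Pi_\theta(b)\times B\to\C^n$ with the following property: its Taylor coefficients at $y=y_\theta(x)$ are the sums of the Taylor coefficients of $\hPsi$ at $y=\phi_0(x)$.
\end{prp}

By the identity theorem it suffices to identify each coefficient on some smaller half-plane $\Pi_\theta(b')$. The proof is given in the next two subsections.

\subsection{Poincar\'e case}

Choose a Hermitian norm and $\kappa>0$ such that $Re\langle e^{i\psi}\Lambda v,v\rangle\le-2\kappa|v|^2$. For small $r$ and large $b$ we have $Re\langle e^{i\psi}(\partial_yf)v,v\rangle\le-\kappa|v|^2$ on $\Pi_\theta(b)\times\{|y|<4r\}$, and $|y_\theta|<r$. Let $B=\{|y|<r\}$.

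Given $(\tau,y)\in\Pi_\theta(b)\times B$ we follow the solution $y(s)$ through this point along the ray $\tau_s=\tau+se^{i\psi}$, $s\ge0$. The ray stays in $\Pi_\theta(b)$, and
$$|y(s)-y_\theta(\tau_s)|\le e^{-\kappa s}|y-y_\theta(\tau)|.$$
In particular the solution exists for all $s\ge0$.

The sum $A_\theta$ has bounded coefficients. Gronwall's inequality on $V$ gives a constant $K$ such that the polynomial map $g_\theta(\tau)\circ g_\theta(\tau_s)^{-1}\in H$ has coefficients $O(e^{Ks})$, uniformly in $\tau$. Fix $N$ with $(N+1)\kappa>K$.

Let $\Psi^{(N)}$ be the sum of the Taylor polynomial of degree $N$ of $\hPsi$ at $\phi_0$. After increasing $b$, the map $X\Psi^{(N)}-A_\theta(\Psi^{(N)})$ is bounded. Its $N$-jet at $y_\theta$ vanishes, because summation is a differential homomorphism. Hence this map is $O(|y-y_\theta|^{N+1})$ uniformly. It follows that the derivative with respect to $s$ of
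$$g_\theta(\tau)\circ g_\theta(\tau_s)^{-1}\big(\Psi^{(N)}(\tau_s,y(s))\big)$$
is $O\big(e^{(K-(N+1)\kappa)s}|y-y_\theta(\tau)|^{N+1}\big)$. Therefore this expression converges uniformly as $s\to\infty$ to a bounded holomorphic map $\Psi_\theta$, and $\Psi_\theta-\Psi^{(N)}=O(|y-y_\theta|^{N+1})$.

For $N'>N$ the same construction works on a smaller half-plane. It gives the same limit, since $\Psi^{(N')}-\Psi^{(N)}=O(|y-y_\theta|^{N+1})$. Hence $\Psi_\theta$ has the required Taylor coefficients of all orders. $\blacksquare$

\subsection{Short-range case}

Here there may be no direction in which all solutions are attracted to $y_\theta$. We will choose a direction separately for each monomial. Write $\hPhi_j=z_j+\sum_ku_{j,k}z^k$. Then (\ref{conj}) reads
$$\partial_\tau u_{j,k}+\omega_{j,k}u_{j,k}=\tau^{-2}[F_j(x,z+u)]_k,\qquad \omega_{j,k}=k\cdot\lambda-\lambda_j,$$
where $[\ \cdot\ ]_k$ denotes the coefficient of $z^k$. Choose $\eta_{j,k}\in\{\pm ie^{i\vartheta}\}$ such that $Re(\omega_{j,k}\eta_{j,k})\le0$, and consider the equations
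\begin{equation}\label{integral}
u_{j,k}(\tau)=-\int_\tau^{\tau+\eta_{j,k}\infty}e^{\omega_{j,k}(t-\tau)}\,[F_j(-1/t,z+u(t,z))]_k\,\frac{dt}{t^2}.
\end{equation}
The rays of integration are parallel to the boundary of $\Pi_\theta(b)$. On them the exponential factor has modulus at most $1$, and $\int|t|^{-2}|dt|\le\pi/b$.

Choose $r$ such that the Taylor series of $F$ converges absolutely for $|x|\le r$, $|y_j|\le3r$. Consider the Banach algebra of series $\sum_kv_k(\tau)z^k$ with holomorphic coefficients, endowed with the norm $\sum_kr^{|k|}\sup_{\Pi_\theta(b)}|v_k|$. The map $u\mapsto F(x,z+u)$ is bounded and Lipschitz on the ball $\max_j\|u_j\|\le r$, uniformly for large $b$. Hence for large $b$ the right-hand side of (\ref{integral}) is a contraction of this ball. Its fixed point $u$ has norm $O(1/b)$.

Fix $N$. The formal series $u_{j,k}$ vanish at $x=0$, so their sums tend to zero in a sector of opening greater than $\pi$. Therefore the sums with $|k|\le N$ satisfy (\ref{integral}) on $\Pi_\theta(b')$ for large $b'$, and they belong to the above ball. The system (\ref{integral}) truncated at degree $N$ is again a contraction. Hence these sums coincide with the coefficients of $u$.

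For large $b$ the map $z\mapsto z+u(\tau,z)$ has a bounded inverse on a fixed ball $B$. This inverse is the required $\Psi_\theta$. The Proposition \ref{convergence} is proven. $\blacksquare$

\subsection{Cyclic covers and wild monodromy}\label{cover}

Let $x\to0$ in $\Pi_\theta(b)$. Then $y_\theta(x)\to0$, and each Taylor coefficient of $\Psi_\theta$ has a limit. Since $\Psi_\theta$ is bounded, Montel's theorem shows that $\hPsi(0,\cdot)$ converges and
\begin{equation}\label{limit}
\Psi_\theta(x,\cdot)\to\hPsi(0,\cdot)\quad\text{locally uniformly on }B.
\end{equation}
After shrinking $B$ and increasing $b$ we may assume that all maps $\Psi_\theta(x,\cdot)$ are injective and $y_\theta(x)\in B$. The identity $X\hPsi=A(\hPsi)$ passes to the sums. Hence
$$C_\theta(x,y)=g_\theta(x)^{-1}(\Psi_\theta(x,y))$$
is a complete system of first integrals on $\Pi_\theta(b)\times B$. It vanishes on the solution $y_\theta$, and
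\begin{equation}\label{closing}
C_{\theta+2\pi}(xe^{2\pi i},y)=M^{-1}(C_\theta(x,y)).
\end{equation}

Choose regular directions $\theta_0<\theta_1<\dots<\theta_m=\theta_0+2\pi$ such that $\theta_{i+1}-\theta_i<\pi/p$. This is possible by the description of the excluded directions. We take common $b,B$ and write $\Pi_i,\Psi_i,C_i$ for the corresponding objects. The half-planes $\Pi_i$ cover a punctured disc. Each intersection $\Pi_i\cap\Pi_{i+1}$, taken on the universal cover, is a convex sector in the coordinate $\tau$.

For $x$ in this intersection consider the germ of $C_{i+1}(x,\cdot)\circ C_i(x,\cdot)^{-1}$ at $c=0$. It is locally constant in $x$, since both maps consist of first integrals. Hence it does not depend on $x$. We denote it by $S_i$. Notice that $S_i$ need not fix the origin.

\begin{defn} The germs $S_0,\dots,S_{m-1}$ are called the Stokes maps of the cover. The wild monodromy $W$ is the pseudogroup generated by $T$, $M$ and the Stokes maps.
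\end{defn}

\section{Density theorem}\label{main}

\subsection{Statement of the result}

\begin{thm}\label{density} Assume (P) or (S), and let $R\in\RR^{T,M}$. The formal invariant $\widehat R$ belongs to $Inv(X)$ iff $R\circ S_i=R$ for all $i$. In this case $\widehat R=R\circ C_i$ near the origin in $\Pi_i\times B$.

Consequently $R\mapsto R\circ C_0$ is an isomorphism $\RR^W\to Inv(X)$. Thus $C_0$ identifies the Galois pseudogroup of a fiber $\{x\}\times B$, $x\in\Pi_0$, with the restriction to $C_0(x,B)$ of the Zariski closure of $W$.
\end{thm}

The second paragraph follows from the first one and Proposition \ref{formal invariants}. It shows in particular that the Zariski closure of $W$ does not depend on the cover.

\begin{lmm}\label{fraction} Let $R\in\RR^{T,M}$. Then $R\circ g^{-1}=P/Q$, where $P,Q\in\C[[x]][z,z_\bullet]$ have coefficients in $\Sm_\theta$ for every regular $\theta$. Moreover
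$$R\circ C_\theta=(P_\theta\circ\Psi_\theta)/(Q_\theta\circ\Psi_\theta).$$
\end{lmm}

{\it Proof.} Write $R=R_1/R_2$ with coprime polynomials. Then $R_1\circ g^{-1}$ and $R_2\circ g^{-1}$ are coprime and have coefficients in $\UU_\theta$. Divide both by a non-zero coefficient $d$ of the second one. A reduced fraction normalized in this way is unique, and $R\circ g^{-1}$ is defined over $\C((x))$. Hence every new coefficient $u$ belongs to $\C((x))$.

Both $d$ and $ud$ belong to $\UU_\theta$. Comparing their coordinates in the basis $x^a(\log x)^je^q$ we see that $u\in\Sm_\theta$. After multiplication by a power of $x$ we get $P,Q$. The last formula follows by summing the identity $(R_1\circ g^{-1})Q=(R_2\circ g^{-1})P$. $\blacksquare$

Let $E,G\in\C\{x,y\}[y_\bullet]$, $G\ne0$. We will use the following observation:
\begin{equation}\label{equivalence}
\widehat R=E/G\quad\Longleftrightarrow\quad R\circ C_\theta=E/G\ \text{ near the origin in }\Pi_\theta(b)\times B.
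\end{equation}
Indeed, expand $E\cdot(Q\circ\hPsi)-G\cdot(P\circ\hPsi)$ in powers of $y-\phi_0(x)$ and $y_\bullet$. Each coefficient is a polynomial in finitely many elements of $\Sm_\theta$ and in convergent series evaluated at $(x,\phi_0(x))$. Its sum is the corresponding coefficient of $E\cdot(Q_\theta\circ\Psi_\theta)-G\cdot(P_\theta\circ\Psi_\theta)$ at $y_\theta(x)$. Since summation is injective, one expression vanishes iff the other does.

\subsection{Proof of the theorem}

Suppose that $\widehat R\in Inv(X)$. By (\ref{equivalence}) the functions $R\circ C_i$ and $R\circ C_{i+1}$ both coincide with $\widehat R$. Hence $R\circ S_i=R$.

Conversely, suppose that $R\circ S_i=R$ for all $i$.

\medskip
{\bf Step 1}: gluing. Let $\C^N$ be the space of the variables $y_\bullet$ up to the order of $R$. The meromorphic functions $R\circ C_i$ and $R\circ C_{i+1}$ agree near the solution $y_{\theta_i}$. Hence they agree on the connected set $(\Pi_i\cap\Pi_{i+1})\times B\times\C^N$. By (\ref{closing}) and the $M$-invariance of $R$ they glue to a single-valued meromorphic function $J$ on $(D-\{0\})\times B\times\C^N$, where $D$ is a small disc.

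\medskip
{\bf Step 2}: extension across $x=0$. Write $Q=x^\nu(Q^\ast+O(x))$, where $Q^\ast\in\C[z,z_\bullet]$ is non-zero. By (\ref{limit}), in each $\Pi_i$ we have
$$x^{-\nu}Q_{\theta_i}\circ\Psi_i\to\Delta:=Q^\ast\circ\hPsi(0,\cdot)\qquad\text{as }x\to0,$$
locally uniformly on $B\times\C^N$. The function $\Delta$ is not identically zero. The functions $P_{\theta_i}\circ\Psi_i$ remain locally bounded. By Lemma \ref{fraction}, $x^\nu J$ is holomorphic and bounded for $x\ne0$ near every point of $\{x=0,\ \Delta\ne0\}$. Hence it extends there.

The remaining set $\{x=0,\ \Delta=0\}$ has codimension at least two. By Levi's extension theorem $J$ is meromorphic on $D\times B\times\C^N$.

\medskip
{\bf Step 3}: rationality in $y_\bullet$. Over $\Pi_0\times B$ the function $J$ is a ratio of polynomials in $y_\bullet$ of degree at most $d$, for some $d$. Consider the equations
$$E(\xi)=J(x,y,\xi)\,G(\xi)$$
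for two unknown polynomials $E,G$ of degree at most $d$. Here $\xi$ runs through the dense set of points of $\C^N$ for which $D\times B\times\{\xi\}$ is not contained in the polar set of $J$. These are homogeneous linear equations in finitely many unknowns, over the field of meromorphic functions on $D\times B$. They have a non-zero solution over the larger field of meromorphic functions on $(\Pi_0\cap D)\times B$. Hence they have one over the smaller field.

For such a solution $G\ne0$ and $J=E/G$. Clearing denominators at the origin we may assume that $E,G\in\C\{x,y\}[y_\bullet]$. Then $\widehat R=E/G$ by (\ref{equivalence}). $\blacksquare$

\section{Lie algebras of polynomial vector fields and the inverse problem}\label{lie}

\subsection{Infinitesimal form of the density theorem}

In this section the $\lambda_j$ are $\Q$-independent. Then $T$ is the full diagonal torus, $M\in T$, and $g$ is given by (\ref{reduced}).

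Let $e_1,\dots,e_n$ be the standard basis of $\Z^n$. We assign the multidegree $e_j$ to $c_j$ and to its derivatives. The vector field $c^k\partial_{c_j}$ then has multidegree $\gamma=k-e_j$. Let $\Gamma$ be the set of all such $\gamma$. Each homogeneous component of the Lie algebra of polynomial vector fields has dimension at most $n$.

Let $s_{j,k}$ be the coefficient of $c^k$ in the $j$-th component of $S_i$. By (\ref{limit}) the map $g\circ S_i\circ g^{-1}=\Psi_{i+1}\circ\Psi_i^{-1}$ tends to the identity as $x\to0$ in $\Pi_i\cap\Pi_{i+1}$. Its coefficients are
$$s_{j,k}\exp\big(-(\lambda\cdot\gamma)\tau+o(\tau)\big),\qquad\gamma=k-e_j.$$
Hence $s_{j,e_j}=1$. If $\gamma\ne0$ and $s_{j,k}\ne0$, then $Re((\lambda\cdot\gamma)\tau)\ge0$ on an open sector. Since $\lambda\cdot\gamma\ne0$, such $\gamma$ belongs to
$$\Gamma_i=\{\gamma\in\Gamma\,|\,Re((\lambda\cdot\gamma)\zeta_i)>0\},$$
where $\zeta_i$ is the direction of the bisector of this sector.

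Only finitely many $\gamma\in\Gamma$ satisfy $\sum_j\gamma_j\le0$. Hence for small $\delta>0$ the linear form
$$\ell(\gamma)=Re((\lambda\cdot\gamma)\zeta_i)+\delta\sum_j\gamma_j$$
is positive and proper on $\Gamma_i$. Let ${\mathcal A}$ be the ring of series in $c,c_\bullet$, with derivatives of bounded order, which have finitely many monomials below each level of $\ell$. It is a domain. Substitution of $S_i$ is an automorphism $S_i^\ast$ of ${\mathcal A}$, and $S_i^\ast-id$ raises $\ell$ by at least a fixed positive amount. Therefore $\log S_i^\ast$ is a well-defined derivation. It commutes with $\partial_\epsilon$, so that
$$\log S_i^\ast=\sum_{\gamma\in\Gamma_i}v_{i,\gamma},$$
where $v_{i,\gamma}$ is a polynomial vector field of multidegree $\gamma$. These fields play the role of the coefficients of \'Ecalle's bridge equation (see [Ec]). We denote by $\g(X)$ the Lie algebra generated by all $v_{i,\gamma}$ and $c_j\partial_{c_j}$.

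\begin{thm}\label{infinitesimal} Assume (P) or (S), and let the $\lambda_j$ be $\Q$-independent. Then $Inv(X)$ is isomorphic to the field of functions $R\in\RR$ annihilated by $\g(X)$.
\end{thm}

{\it Proof.} A $T$-invariant function has the form $R=R_1/R_2$, where $R_1,R_2$ are polynomials of the same multidegree. Let $v=\log S_i^\ast$.

If $R\circ S_i=R$, then $e^{lv}(R_1)R_2=e^{lv}(R_2)R_1$ in ${\mathcal A}$ for all $l\in\N$. Each coefficient of this identity is a polynomial in $l$. Taking the linear term we get $v(R_1)R_2=v(R_2)R_1$. Separating multidegrees we obtain $v_{i,\gamma}R=0$ for all $\gamma$.

Conversely, if all $v_{i,\gamma}$ annihilate $R$, then $v^l(R_1)=R\,v^l(R_2)$ for all $l$. Hence $R\circ S_i=R$. Now apply Theorem \ref{density}. $\blacksquare$

\subsection{Realization}

\begin{thm}\label{inverse} Let $\g$ be any Lie algebra of polynomial vector fields on $\C^n$ containing $c_1\partial_{c_1},\dots,c_n\partial_{c_n}$. Let $\lambda_j$ be positive and $\Q$-independent, and let $p\ge\max(n,2)$. Then there exist a system (\ref{system}) of rank $p$ with these eigenvalues, a normalization and a cover, such that $\g(X)=\g$.
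\end{thm}

{\it Proof.} We use the gluing method of [MarRam]. Since $\g$ contains the diagonal fields, it is the direct sum of its homogeneous components $\g_\gamma$. For $\gamma\ne0$ choose vectors $w_{\gamma,1},\dots,w_{\gamma,p}$ spanning $\g_\gamma$. Rescale them so that the series
$$w_r^\pm=\sum_{\pm\lambda\cdot\gamma>0}w_{\gamma,r},\qquad 1\le r\le p,$$
converge. The field $w_r^+$ vanishes at $0$. The field $w_r^-$ is a finite sum, and it is locally nilpotent because it lowers the weight. Hence the time one maps $S_r^\pm$ are defined near $0$.

Put $\Lambda=diag(\lambda)$, $g=e^{\Lambda\tau}$ and $X_0=x^{p+1}\partial_x+\sum_j\lambda_jz_j\partial_{z_j}$. The map $g\circ S_r^\pm\circ g^{-1}$ is the time one map of $\sum e^{-(\lambda\cdot\gamma)\tau}w_{\gamma,r}$, and it preserves $X_0$. The numbers $|\lambda\cdot\gamma|$, $\gamma\in\Gamma-\{0\}$, are bounded away from zero. Hence on a fixed ball this map is exponentially close to the identity in every closed subsector of $\pm Re\,\tau>0$.

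Cover a small punctured disc by $2p$ sectors $U_i$, $i\in\Z/2p$, of opening $3\pi/2p$, bisected by the rays on which $\tau$ is imaginary. Only consecutive sectors intersect. Each intersection has opening $\pi/2p$ and is bisected by a ray on which $\tau$ is real. Assign the maps $g\circ S_r^+\circ g^{-1}$ to the $p$ intersections with $\tau>0$ on the bisector, and the maps $g\circ S_r^-\circ g^{-1}$ to the other $p$. Let $G_i$ be the map assigned to $U_i\cap U_{i+1}$.

For $x\in U_i$ and $w$ in a small ball put
$$\Psi^i(x,w)=w+\rho_i(\arg x)\,(G_{i-1}(x,w)-w).$$
Here $\rho_i$ is a smooth function equal to $1$ on $U_{i-1}\cap U_i$ and supported in a slightly larger sector, disjoint from $U_{i+1}$. Then $\Psi^{i+1}=G_i\circ\Psi^i$ on $U_i\cap U_{i+1}$. Hence the charts $(x,\Psi^i)$ define a complex structure for small $x\ne0$. It differs from the standard one by a tensor which is flat along $x=0$. So it extends smoothly to $x=0$, and it is integrable by continuity. By the Newlander--Nirenberg theorem we can complete $x$ to holomorphic coordinates $(x,y)$, with $y=w$ on $x=0$.

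The pull-backs of $X_0$ glue to a bounded holomorphic vector field, which extends across $x=0$. It has the form (\ref{system}) with $f(0,y)=\Lambda y$. The maps $\Psi^i$ are holomorphic in $(x,y)$ for $x\ne0$. They have a common Taylor series $\hPsi\in\C[[x,y]]^n$, which transforms $X$ into $X_0$. The coefficients of its inverse are summable by (\ref{conj}) and 2) of Section \ref{reminder}. Thus we have a normalization.

Let $\theta$ be a regular direction close to the bisector of $U_i$. Both $g^{-1}\circ\Psi_\theta$ and $g^{-1}\circ\Psi^i$ consist of first integrals. Hence $\Psi_\theta\circ(\Psi^i)^{-1}=g\circ S\circ g^{-1}$ with a constant germ $S$. This map tends to the identity in $\Pi_\theta(b)$. But every exponential $e^{-(\lambda\cdot\gamma)\tau}$, $\gamma\ne0$, is unbounded there. Therefore $S=id$ and $\Psi_\theta=\Psi^i$.

Take the cover formed by two regular directions close to each bisector, one on either side of it. Its Stokes maps are the identity and the maps $S_r^\pm$. Hence $\g(X)$ is generated by the diagonal fields and all $w_{\gamma,r}$, i.e. $\g(X)=\g$. $\blacksquare$

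\section{Final remarks}\label{final}

\subsection{Examples}

1) Let $n=1$. A Lie algebra of polynomial vector fields containing $c\partial_c$ is spanned by monomial fields. It is either $\langle c\partial_c\rangle$, or $\langle c\partial_c,c^{k}\partial_c\rangle$ with $k\ne1$, or $\langle\partial_c,c\partial_c,c^2\partial_c\rangle$, or it is infinite-dimensional. Theorem \ref{infinitesimal} thus recovers the known division of saddle-nodes into transversely Euclidean, affine, projective and general ones (cf. [BerTou], [Cas1]).

2) In Theorem \ref{inverse} one can take the Lie algebra of all polynomial vector fields. This gives systems with $Inv(X)=\C$. One can also take the fields of constant divergence, or the algebraic vector fields of a smooth complete toric variety, written in a toric chart $\C^n$.

\subsection{The role of the hypotheses}

Let $v$ be a germ of a vector field on $(\C^2,0)$ whose eigenvalues have negative irrational ratio, and which is not analytically linearizable. Such germs exist (see e.g. [PeYo]). The system $x^2y'=v(y)$ satisfies (F). It is normalized by the formal linearization $\hPsi(y)$ of $v$. The coefficients do not depend on $x$, so there is no Stokes phenomenon. A density theorem would say that all formal invariants converge.

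The $T$-invariant functions $c_{j,a}/c_j$, $|a|=1$, correspond to the forms $d\hPsi_j/\hPsi_j$. Suppose that these forms were meromorphic. Their polar divisors would give convergent germs $h_j$ such that $\hPsi_j/h_j$ is a formal unit with holomorphic logarithmic derivative. Then $\hPsi$ would converge, which is a contradiction.

Thus, outside of the Poincar\'e domain, one needs either a decay condition as in (S) or some other restriction. We do not know whether a Diophantine condition on the formal data is sufficient.

\vspace{3mm}

{\bf References}

\vspace{2mm}

[Bal] W. Balser, Formal power series and linear systems of meromorphic ordinary differential equations, Springer, 2000.

\vspace{2mm}

[BerTou] M. Berthier, F. Touzet, Sur l'int\'egration des \'equations diff\'erentielles holomorphes r\'eduites en dimension deux, Bol. Soc. Brasil. Mat., 30, 1999, 247-286.

\vspace{2mm}

[Br] B. Braaksma, Multisummability of formal power series solutions of nonlinear meromorphic differential equations, Ann. Inst. Fourier, 42, 1992, 517-540.

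\vspace{2mm}

[BrSto] B. Braaksma, L. Stolovitch, Small divisors and large multipliers, Ann. Inst. Fourier, 57, 2007, 603-628.

\vspace{2mm}

[Cas1] G. Casale, Feuilletages singuliers de codimension un, groupo\"ide de Galois et int\'egrales premi\`eres, Ann. Inst. Fourier, 56, 2006, 735-779.

\vspace{2mm}

[Cas2] G. Casale, Morales-Ramis theorems via Malgrange pseudogroup, Ann. Inst. Fourier, 59, 2009, 2593-2610.

\vspace{2mm}

[Cos] O. Costin, On Borel summation and Stokes phenomena for rank-1 nonlinear systems of ordinary differential equations, Duke Math. J., 93, 1998, 289-344.

\vspace{2mm}

[Ec] J. \'Ecalle, Les fonctions r\'esurgentes, Tome III, Publ. Math. Orsay, 1985.

\vspace{2mm}

[Kl] M. Klime\v{s}, Stokes phenomenon and confluence in non-autonomous Hamiltonian systems, arXiv:1709.09078.

\vspace{2mm}

[KoSo] M. Kontsevich, Y. Soibelman, Analyticity and resurgence in wall-crossing formulas, arXiv:2005.10651.

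\vspace{2mm}

[Mal] B. Malgrange, Le groupo\"ide de Galois d'un feuilletage, Monogr. Enseign. Math., 38, 2001, 465-501.

\vspace{2mm}

[MarRam] J. Martinet, J.-P. Ramis, Probl\`emes de modules pour des \'equations diff\'erentielles non lin\'eaires du premier ordre, Publ. Math. IHES, 55, 1982, 63-164.

\vspace{2mm}

[MoRamSi] J. Morales-Ruiz, J.-P. Ramis, C. Sim\'o, Integrability of Hamiltonian systems and differential Galois groups of higher variational equations, Ann. Sci. \'Ecole Norm. Sup., 40, 2007, 845-884.

\vspace{2mm}

[PauRam] E. Paul, J.-P. Ramis, Dynamics of the fifth Painlev\'e foliation, arXiv:2301.08597.

\vspace{2mm}

[PeYo] R. P\'erez-Marco, J.-C. Yoccoz, Germes de feuilletages holomorphes \`a holonomie prescrite, Ast\'erisque, 222, 1994, 345-371.

\vspace{2mm}

[PutSin] M. van der Put, M. Singer, Galois theory of linear differential equations, Springer, 2003.

\vspace{2mm}

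[Sto] L. Stolovitch, Classification analytique de champs de vecteurs 1-r\'esonnants de $(\C^n,0)$, Asymptotic Anal., 12, 1996, 91-143.

\end{document}
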